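\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\N}{N}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\PP}{\mathbb{P}}

\title{On generically nef subvarieties}
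\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lau proved that a big divisor remains big on a nef subvariety. We give a sharp lower bound for the volume of the restriction.

For an l.c.i.\ subvariety, the bound only requires that the quotients of the normal bundle have pseudoeffective determinant. Among hypotheses on the normal bundle that are stable under direct sums, this is the weakest under which Lau's theorem holds.

We then ask whether the volume on a $d$-dimensional nef subvariety $Y$ is at least the positive intersection number $\langle D^d\rangle\cdot Y$. This is true for surfaces and for numerically flat normal bundles, and true up to a constant for ample normal bundles. It is false in every dimension at least $4$ and codimension at least $3$.
\end{abstract}

\maketitle

\section{Introduction}

A big divisor restricts to a big divisor on a very general member of a covering family of subvarieties. One would like to know how much of this survives when the subvariety does not move, and only its normal bundle is positive.

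Let $X$ be a projective variety of dimension $n$, and let $Y\subset X$ be a subvariety of dimension $d\geq1$ and codimension $r\geq 1$. Let $\sigma:\Bl_YX\to X$ be the blowup, with exceptional divisor $E$. Following Ottem's work on ample subschemes \cite{Ott12}, Lau calls $Y$ \textit{nef} if $(E+\epsilon A)|_E$ is $(r-1)$-ample for $A$ ample and $0<\epsilon\ll1$. For l.c.i.\ subvarieties this means that the normal bundle is nef. He proved that big (resp.\ pseudoeffective) divisors restrict to big (resp.\ pseudoeffective) divisors on a nef subvariety \cite[Theorem 1.3]{Lau16}. The case of curves is due to Demailly, Peternell and Schneider \cite[Theorem 4.1]{DPS96}. Peternell treated submanifolds whose normal bundle has a generically spanned symmetric power \cite[\S3]{Pet}.

Our first result makes Lau's theorem quantitative and weakens its hypothesis. We call a vector bundle \textit{generically nef} if, on some resolution of the base, all its torsion-free quotients have pseudoeffective determinant. Write $e$ for the multiplicity of $X$ along $Y$, and for a big class $D$ put
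\[
\tau_Y(D)=\sup\{t\geq0\mid \sigma^*D-tE\text{ is pseudoeffective}\}<\infty .
\]

\begin{theorem}\label{thm:main}
Suppose that either
\begin{enumerate}
\item[(a)] $Y$ is a nef subvariety of $X$, or
\item[(b)] $Y$ is l.c.i.\ in $X$ and its normal bundle is generically nef.
\end{enumerate}
Then every big class $D\in\N^1(X)_{\mathbf R}$ satisfies
\begin{equation}\label{eq:main}
\vol_X(D)\leq e\binom nr\,\tau_Y(D)^r\,\vol_Y(D|_Y).
\end{equation}
In particular, restriction to $Y$ preserves bigness and pseudoeffectivity.
\end{theorem}

The constant is optimal for all $n$ and $r$ (Example \ref{ex:sharp}). Case (b) includes subvarieties that are far from nef, such as the diagonal in the square of a K3 surface (Example \ref{ex:lag}). The inequality also shows that the numerical dimension, measured by volumes, drops by at most $r$ under restriction (Corollary \ref{cor:nu}). This can be compared with the results of Peternell, Schneider and Sommese on the Kodaira dimension \cite{PSS}.

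The conclusion of Lau's theorem may hold by accident for a particular embedding \cite[Example 6.2]{Lau16}. As a condition on the normal bundle, however, generic nefness is optimal in the following sense.

\begin{theorem}\label{thm:converse}
Let $\sN$ be a vector bundle on a smooth projective variety $Y$. Consider all embeddings of $Y$ in smooth projective varieties with normal bundle $\sN^{\oplus l}$, where $l\geq1$ is arbitrary. The following are equivalent.
\begin{enumerate}
\item $\sN$ is generically nef.
\item Inequality \eqref{eq:main} holds for all of these embeddings.
\item Restriction to $Y$ preserves pseudoeffectivity for all of these embeddings.
\end{enumerate}
\end{theorem}

When the normal bundle is ample, Ottem \cite{Ott16} and Lau \cite{Lau18} bounded the numerical dimension of a divisor whose restriction is not big. For positive normal bundles we obtain a sharp inequality of Khovanskii--Teissier type, in which $\tau_Y(D)$ no longer appears.

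\begin{theorem}\label{thm:KT}
Let $Y$ be l.c.i.\ in $X$ with normal bundle $\sN$. Let $B$ be a big class on $Y$ such that the twisted bundle $\sN\langle-B\rangle$ is generically nef. Then every big class $D$ on $X$ satisfies
\[
\vol_Y(D|_Y)^n\geq\vol_X(D)^d\,\vol_Y(B)^r .
\]
\end{theorem}

Now let $X$ and $Y$ be smooth, with nef normal bundle. One would most like a bound that involves only the class of $Y$, namely
\begin{equation}\label{eq:star}
\vol_Y(D|_Y)\geq\langle D^d\rangle\cdot Y .
\end{equation}
Here $\langle D^d\rangle$ is the positive intersection product of Boucksom, Favre and Jonsson \cite{BFJ}. This is an equality when $D$ is nef. For complete intersections of very ample divisors it follows from semicontinuity, and for $r=1$ it follows from \cite[Theorem B]{BFJ}. In general it is false.

\begin{theorem}\label{thm:star}
Let $X$ and $Y$ be smooth, with nef normal bundle $\sN$.
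\begin{enumerate}
\item If $d\leq2$, or if $c_1(\sN)\equiv0$, then \eqref{eq:star} holds for all big $D$.
\item If $\sN$ is ample, there is a $c>0$ such that $\vol_Y(D|_Y)\geq c\,\langle D^d\rangle\cdot Y$ for all big $D$.
\item For all $d\geq4$ and $r\geq3$, there is a counterexample to \eqref{eq:star} in which $X$ is toric and $Y$ is an ample subvariety.
\end{enumerate}
\end{theorem}

The counterexample is built from Gieseker's ample bundles on $\PP^2$ \cite{Gie}, which Fulton and Lazarsfeld used to construct a subvariety with ample normal bundle no multiple of which moves \cite{FL82}. We do not decide \eqref{eq:star} in the remaining cases with $d=3$ or $r=2$. Nor do we know whether (2) holds for every nef normal bundle.

To prove Theorem \ref{thm:main}, we expand sections along $Y$, as in \cite{PSS}, and count their leading terms with an estimate of Langer. The count is sharp if the polarization is a Fujita approximation of $D|_Y$. The main point is to control the slopes of the normal bundle on the birational models carrying these approximations (Proposition \ref{prop:slope}).

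We work over the complex numbers, and varieties are integral.

\section{Volumes and generically nef vector bundles}

In this section we collect the facts on volumes and slopes that will be used later.

A \textit{model} of a projective variety $Y$ is a birational morphism $f:Y'\to Y$ with $Y'$ smooth and projective. For real divisor classes, we write $\alpha\leq\beta$ if $\beta-\alpha$ is pseudoeffective. We put $x_+=\max\{x,0\}$.

The volume is continuous, birationally invariant, increasing for $\leq$, and positive exactly on big classes \cite[\S2.2.C]{Laz}. If $Y$ is smooth and $\Gamma$ is an effective $f$-exceptional divisor, then $\vol(f^*D+\Gamma)=\vol(D)$. Let $d=\dim Y$. If $\alpha_i\leq\beta_i$ and all these classes are nef, then replacing one factor at a time gives
\begin{equation}\label{eq:mono}
\alpha_1\cdots\alpha_d\leq\beta_1\cdots\beta_d .
\end{equation}
Siu's inequality \cite[Theorem 2.2.15 and Example 2.2.33]{Laz} states that for nef $\alpha$ and $\beta$,
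\begin{equation}\label{eq:siu}
\vol(\alpha-\beta)\geq\alpha^d-d\,\alpha^{d-1}\cdot\beta .
\end{equation}

\begin{definition}
An \textit{$\epsilon$-approximation} of a big class $D$ on $Y$ is a model $f:Y'\to Y$ with a nef class $H$ on $Y'$ such that $H\leq f^*D$ and $H^d\geq\vol(D)-\epsilon$. We call it \textit{ample} if $H$ is an ample $\mathbf Q$-divisor.
\end{definition}

By Fujita's theorem \cite[Theorem 11.4.4]{Laz}, ample $\epsilon$-approximations exist for all $\epsilon>0$.

The slope of a torsion-free sheaf is $\mu_H(\sG)=c_1(\sG)\cdot H^{d-1}/\rk\sG$. As usual, $\mu_H^{\max}$ is the largest slope of a subsheaf, and $\mu_H^{\min}$ is the smallest slope of a torsion-free quotient.

\begin{theorem}[Langer {\cite[Theorem 3.3]{Lan}}]
Let $H$ be a very ample divisor on a smooth projective variety of dimension $d$. Let $\sG$ be torsion-free of rank $\rho$, with $\mu_H^{\max}(\sG)\geq0$. Then
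\[
h^0(\sG)\leq\rho\,H^d\binom{\mu_H^{\max}(\sG)/H^d+\ln(\rho+1)+d}{d}.
\]
\end{theorem}

If $\mu_H^{\max}(\sG)<0$, there are no sections. After rescaling, we find for each ample $\mathbf Q$-divisor $H$ a constant $C_H$ such that all torsion-free sheaves $\sG$ of rank $\rho$ satisfy
\begin{equation}\label{eq:langer}
h^0(\sG)\leq\frac{\rho}{d!\,(H^d)^{d-1}}\bigl(\mu_H^{\max}(\sG)_++C_H\ln(\rho+1)\bigr)^d .
\end{equation}
The logarithmic error term matters here, since our ranks will be unbounded.

\begin{definition}[Generically nef bundle]\label{def:gn}
Let $\sN$ be a vector bundle on a projective variety $Y$, and let $B\in\N^1(Y)_{\mathbf R}$. We say that $\sN\langle-B\rangle$ is \textit{generically nef} if there is a model $f:Y_0\to Y$ such that $c_1(\sQ)\geq\rk(\sQ)f^*B$ for every torsion-free quotient $\sQ$ of $f^*\sN$. When $B=0$, we say that $\sN$ is generically nef.
\end{definition}

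If $Y$ is smooth, pushing forward shows that one may take $Y_0=Y$. By \cite{BDPP}, the condition for $B=0$ then says that quotients have nonnegative degree on all movable curve classes. Miyaoka's notion of the same name tests only complete intersections on $Y$.

\begin{lemma}\label{lem:resolve}
Let $\sQ$ be a torsion-free quotient of a vector bundle $\sN$ on a smooth projective variety $Y$. There is a model $f:Y'\to Y$ with a locally free quotient $\sQ'$ of $f^*\sN$ that agrees generically with $\sQ$. For any such model, $f^*c_1(\sQ)-c_1(\sQ')$ is the class of an effective $f$-exceptional divisor.
\end{lemma}
\begin{proof}
To obtain $Y'$, resolve the rational section of the Grassmann bundle defined by $\sQ$. Let $a=\rk\sQ$. The map $\bigwedge^a\sN\to\det\sQ$ is surjective outside a set of codimension at least $2$. Its pullback factors through $\det\sQ'$, because it does so generically. The resulting map $\det\sQ'\to f^*\det\sQ$ vanishes only over that set.
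\end{proof}

\begin{lemma}\label{lem:gn}
If $\sN\langle-B\rangle$ is nef, it is generically nef. If $\sN$ is generically nef, so is $\sN^{\oplus l}$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is smooth. In the first case $c_1(\sQ')-\rk(\sQ)f^*B$ is nef, in the notation of Lemma \ref{lem:resolve}, so its pushforward is pseudoeffective. For the second statement, a quotient of $\sN^{\oplus l}$ has a filtration whose graded pieces are quotients of $\sN$. Their torsion contributes an effective divisor to $c_1$.
\end{proof}

\section{Slopes along a Fujita approximation}

Because of the exceptional divisor in Lemma \ref{lem:resolve}, a generically nef bundle may have quotients of negative degree on a higher model. We show that this defect tends to zero along Fujita approximations, uniformly in the model.

Throughout this section, $Y$ is smooth and projective of dimension $d$, and $D$ is a big class on $Y$ of volume $v$. The following lemma is the argument behind the orthogonality estimate of \cite{BDPP} and the differentiability theorem of \cite{BFJ}.

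\begin{lemma}\label{lem:orth}
Let $A$ be an ample class with $D\leq A$, and let $(f,H)$ be an $\epsilon$-approximation of $D$ with $0<\epsilon\leq1$. Let $B_1,B_2$ be nef classes on $Y'$ with $B_i\leq cf^*A$, where $c\geq1$, and put $\Gamma=B_1-B_2$. If $\vol(H+t\Gamma)\leq v$ for $0\leq t\leq1$, then
\[
\Gamma\cdot H^{d-1}\leq(1+2^dc^dA^d)\sqrt\epsilon .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:siu} and \eqref{eq:mono}, for $0\leq t\leq1$ we have
\[
v\geq(H+tB_1)^d-dt\,(H+tB_1)^{d-1}\cdot B_2
\geq v-\epsilon+dt\,\Gamma\cdot H^{d-1}-d\,2^dc^dA^d\,t^2 .
\]
Take $t=\sqrt\epsilon$.
\end{proof}

\begin{proposition}\label{prop:slope}
Let $\sN$ be a vector bundle of rank $r$ on $Y$ such that $\sN\langle-B\rangle$ is generically nef. There is a constant $C$ such that every ample $\epsilon$-approximation $(f,H)$ of $D$, with $0<\epsilon\leq\min\{1,v/2\}$, satisfies
\begin{align}
f^*D\cdot H^{d-1}&\leq v+C\sqrt\epsilon,\label{eq:orth}\\
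\mu_H^{\min}(f^*\sN)&\geq f^*B\cdot H^{d-1}-C\sqrt\epsilon.\label{eq:slope}
\end{align}
\end{proposition}
\begin{proof}
Fix an ample divisor $A$ such that $A\pm D$ and $A\pm B$ are ample and $\sN(A)$ is globally generated. Inequality \eqref{eq:orth} does not involve $\sN$ and is the estimate of \cite{BDPP}. It follows from Lemma \ref{lem:orth} with $B_1=f^*(A+D)$, $B_2=f^*A+H$ and $c=2$.

For \eqref{eq:slope}, let $\sQ'$ be a torsion-free quotient of $f^*\sN$ of rank $a\geq1$. We may assume that $\mu_H(\sQ')\leq f^*B\cdot H^{d-1}$. Using Lemma \ref{lem:resolve}, pass to a higher model on which $\sQ'$ is locally free, and replace $H$ by its pullback. This is still an $\epsilon$-approximation, and the number $c_1(\sQ')\cdot H^{d-1}$ is unchanged. Let $\sQ$ be the torsion-free quotient of $\sN$ that agrees generically with $\sQ'$. Put $L=c_1(\sQ)$. Then
\[
\Gamma=f^*L-c_1(\sQ')
\]
is effective and $f$-exceptional.

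\begin{step}
The class $L$ lies in a bounded set that is independent of $\epsilon$, $f$, $H$ and $\sQ'$.
\end{step}

The class $P=c_1(\sQ')+af^*A$ is nef, because $\sN(A)$ is globally generated. By our assumption on the slope and \eqref{eq:mono},
\[
P\cdot H^{d-1}\leq a\,f^*(A+B)\cdot H^{d-1}\leq2rA^d .
\]
Put $\delta=v/(2dA^d)$. Since $H^d\geq v/2$ and $H^{d-1}\cdot f^*A\leq A^d$, inequality \eqref{eq:siu} shows that $H-\delta'f^*A$ is big for $0<\delta'<\delta$. Hence $\delta f^*A\leq H$, and \eqref{eq:mono} gives
\[
(L+aA)\cdot A^{d-1}=P\cdot(f^*A)^{d-1}\leq\delta^{1-d}P\cdot H^{d-1}\leq2r\delta^{1-d}A^d .
\]
The class $L+aA=f_*P$ is pseudoeffective, and pseudoeffective classes of bounded degree form a bounded set.

\begin{step}
The exceptional divisor $\Gamma$ has degree $O(\sqrt\epsilon)$.
\end{step}

By Step 1 there is a $c\geq r$, independent of all choices, such that $cA\pm L$ is ample. The classes
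\[
B_1=f^*(L+cA),\qquad B_2=c_1(\sQ')+cf^*A
\]
are nef, their difference is $\Gamma$, and $B_2\leq B_1\leq2cf^*A$. For $0\leq t\leq1$ we have $\vol(H+t\Gamma)\leq\vol(f^*D+\Gamma)=v$. Lemma \ref{lem:orth} therefore gives $\Gamma\cdot H^{d-1}\leq C\sqrt\epsilon$ with $C$ uniform.

Finally $L\geq aB$ by hypothesis, so
\[
c_1(\sQ')\cdot H^{d-1}=f^*L\cdot H^{d-1}-\Gamma\cdot H^{d-1}\geq a\,f^*B\cdot H^{d-1}-C\sqrt\epsilon .\qedhere
\]
\end{proof}

\section{Volume of the restriction of a big divisor}

We return to a subvariety $Y\subset X$, with the notation of the introduction. Let $E_j$ be the reduced irreducible components of $E$, with multiplicities $m_j$ and projections $p_j:E_j\to Y$. Put $\xi=-E|_E$ and
\[
\sG_k=\bigoplus_j\bigl(p_{j*}\sO_{E_j}(k\xi)\bigr)^{\oplus m_j},\qquad k\geq0.
\]
For a model $f:Y'\to Y$, let $\sG_k'$ denote $f^*\sG_k$ modulo torsion.

Suppose that every $E_j$ dominates $Y$. Then $\sG_k$ is torsion-free. The generic fiber of $E\to Y$ has degree $e$ \cite[\S4.3]{Ful}, so
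\begin{equation}\label{eq:rank}
\rk\sG_k=\frac{e\,k^{r-1}}{(r-1)!}+O(k^{r-2}).
\end{equation}
This applies when $Y$ is l.c.i., where $\sG_k=\Sym^k\sN^\vee$ and $e=1$. It also applies when $Y$ is nef, since the fibers of $E\to Y$ then have dimension $r-1$ \cite[Proposition 4.6]{Lau16}.

\begin{proposition}\label{prop:count}
Assume that every $E_j$ dominates $Y$. Let $f:Y'\to Y$ be a model with an ample $\mathbf Q$-divisor $H$. Let $\mu$ be a real number such that $\mu_H^{\max}(\sG_k')\leq-k\mu$ for all $k\geq0$. Then every big class $D$ on $X$ satisfies
\[
\vol_X(D)\leq\frac{e\binom nr}{(H^d)^{d-1}}\int_0^{\tau_Y(D)}r\,t^{r-1}\bigl(f^*D\cdot H^{d-1}-t\mu\bigr)_+^d\,dt .
\]
If $Y$ is l.c.i., one may take $\mu=\mu_H^{\min}(f^*\sN)$.
\end{proposition}
\begin{proof}
The function $\tau_Y$ is concave, hence continuous on the big cone. Both sides are thus continuous and homogeneous of degree $n$, and we may assume that $D$ is a Cartier divisor. Write $\tau=\tau_Y(D)$. The divisor $m\sigma^*D-kE$ has no sections for $k>\tau m$, so
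\[
h^0(X,mD)\leq\sum_{0\leq k\leq\tau m}h^0(E,m\sigma^*D+k\xi).
\]
The sheaf $\sO_E$ has a finite filtration whose graded pieces are nonzero ideal sheaves on subvarieties of $E$ \cite[Tag 01YF]{Stacks}. Each $E_j$ occurs exactly $m_j$ times. The other subvarieties have dimension at most $n-2$, and contribute $O(m^{n-2})$ sections, uniformly in $k\leq\tau m$. Therefore
\[
h^0(X,mD)\leq\sum_{0\leq k\leq\tau m}h^0\bigl(Y,\sG_k(mD)\bigr)+O(m^{n-1}).
\]
As $\sG_k$ is torsion-free, the sections of $\sG_k(mD)$ inject into those of $\sG_k'(mf^*D)$. The maximal slope of the latter sheaf is at most $m\,f^*D\cdot H^{d-1}-k\mu$. By \eqref{eq:langer} and \eqref{eq:rank},
\[
h^0(X,mD)\leq\sum_{0\leq k\leq\tau m}\frac{e\,k^{r-1}\bigl(m\,f^*D\cdot H^{d-1}-k\mu\bigr)_+^d}{(r-1)!\,d!\,(H^d)^{d-1}}+O(m^{n-1}\ln m).
\]
Multiplying by $n!/m^n$ gives a Riemann sum for the stated integral.

In characteristic zero, tensor products of semistable sheaves are semistable modulo torsion \cite[Theorem 3.1.4]{HL}. Hence $\mu_H^{\max}(\Sym^kf^*\sN^\vee)\leq-k\mu_H^{\min}(f^*\sN)$, which proves the last statement.
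\end{proof}

The next lemma deals with nef subvarieties that are not l.c.i.

\begin{lemma}\label{lem:nef}
If $Y$ is nef, then $\mu_H^{\max}(\sG_k')\leq0$ for all $k\geq0$, all models $Y'$ and all ample $H$ on $Y'$.
\end{lemma}
\begin{proof}
Suppose not. Then for some $j$, the sheaf $\sG'=f^*p_{j*}\sO_{E_j}(k\xi)/\mathrm{torsion}$ has a subsheaf of positive slope. Let $T\subset Y'$ be a general complete intersection curve for a multiple of $H$, with $T=Y'$ if $d=1$. The bundle $\sG'|_T$ has a subsheaf of positive degree, so its maximal destabilizing subbundle $\sF$ is ample.

Over a dense open subset of $Y$, the map $p_j$ is flat with geometrically reduced fibers, and $p_{j*}\sO_{E_j}(k\xi)$ commutes with base change. The image of $T$ meets this subset. Base change thus gives an injection
\[
\sG'|_T\hookrightarrow\bigoplus_Vq_*\sO_V(k\xi),
\]
where $q:V\to T$ runs over the reduced components of $E_j\times_YT$ that dominate $T$. Choose $V$ such that $\sF\to q_*\sO_V(k\xi)$ is nonzero. Since $V$ is integral, the maps $\Sym^l\sF\to q_*\sO_V(kl\xi)$ are all nonzero.

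Fix a point $x\in T$. For $l\gg0$ the bundle $(\Sym^l\sF)(-x)$ is globally generated, so $kl\xi-q^*x$ is effective on $V$. On the other hand, $\xi+c\,q^*x$ is ample on $V$ for $c\gg0$. Hence
\[
(ckl+1)\xi=c(kl\xi-q^*x)+(\xi+c\,q^*x)
\]
is big on $V$.

Now $\dim V=r$ and $V\to E$ is finite. Nefness of $Y$ implies that $-\xi+\epsilon A$ is $(r-1)$-ample on $V$, for $A$ ample on $E$ and $0<\epsilon\ll1$. By \cite[Theorem 9.1]{Tot}, this means that $\xi-\epsilon A$ is not pseudoeffective on $V$. This contradicts the bigness of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a model $Y_0\to Y$, which in case (b) we take as in Definition \ref{def:gn}. Let $D_0$ be the pullback of $D$ to $Y_0$, and let $A$ be ample on $Y_0$. Take $s\geq0$ such that $D_0+sA$ is big, and let $v=\vol(D_0+sA)$.

Let $(f,H)$ be an ample $\epsilon$-approximation of $D_0+sA$, with $\epsilon$ small. By \eqref{eq:orth}, we have $f^*D_0\cdot H^{d-1}\leq v+C\sqrt\epsilon$. Proposition \ref{prop:count} applies with $\mu=-C\sqrt\epsilon$, by Lemma \ref{lem:nef} in case (a) and by \eqref{eq:slope} in case (b). With $\tau=\tau_Y(D)$, it gives
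\[
\vol_X(D)\leq e\binom nr\tau^r\,\frac{\bigl(v+(1+\tau)C\sqrt\epsilon\bigr)^d}{(v-\epsilon)^{d-1}} .
\]
Letting $\epsilon\to0$, we obtain $\vol_X(D)\leq e\binom nr\tau^r\vol(D_0+sA)$.

Now let $s$ decrease to $s_0=\inf\{s\geq0\mid D_0+sA\text{ is big}\}$. Either $s_0=0$, or both $D_0$ and $D_0+s_0A$ have volume zero. In both cases $\vol(D_0+sA)$ tends to $\vol_Y(D|_Y)$, which proves \eqref{eq:main}. In particular $D|_Y$ is big. The statement on pseudoeffective classes follows by taking limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Lemma \ref{lem:gn} and Theorem \ref{thm:main} show that (1) implies (2), and (2) clearly implies (3).

Assume (3), and let $\sQ$ be a torsion-free quotient of $\sN$ of rank $a\geq1$. Let $p:X\to Y$ be the bundle of lines in $\sN^{\oplus a}\oplus\sO_Y$. Embed $Y$ as the section given by $\sO_Y$. Its normal bundle is $\sN^{\oplus a}$, and $\sO_X(1)|_Y$ is trivial. The map
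\[
\sN^{\oplus a}\to\det\sQ,\qquad(w_1,\dots,w_a)\mapsto w_1\wedge\dots\wedge w_a,
\]
is a nonzero form of degree $a$ on the fibers. It defines a nonzero section of $\sO_X(a)\otimes p^*\det\sQ$. This line bundle restricts to $\det\sQ$ on $Y$, so $\det\sQ$ is pseudoeffective.
\end{proof}

For a pseudoeffective class $D$ on $X$, let $\nu(D)$ be the supremum of all real $k$ such that $\liminf_{\epsilon\to0^+}\epsilon^{k-n}\vol(D+\epsilon A)>0$, where $A$ is ample.

\begin{corollary}\label{cor:nu}
Under the hypotheses of Theorem \ref{thm:main}, we have $\nu(D)\leq\nu(D|_Y)+r$ for every pseudoeffective class $D$ on $X$.
\end{corollary}
\begin{proof}
Apply \eqref{eq:main} to $D+\epsilon A$, and note that $\tau_Y(D+\epsilon A)\leq\tau_Y(D+A)$ for $\epsilon\leq1$.
\end{proof}

\begin{example}\label{ex:sharp}
Embed $Y$ as $Y\times\{o\}$ in $X=Y\times\PP^r$. Let $D=D_0+th$, where $D_0$ is big on $Y$, $h$ is the hyperplane class and $t>0$. Then $\tau_Y(D)=t$ and $\vol_X(D)=\binom nrt^r\vol_Y(D_0)$. So equality holds in \eqref{eq:main}.
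\end{example}

\begin{example}\label{ex:lag}
If $Y$ is smooth and $K_Y$ is pseudoeffective, then $\Omega_Y$ is generically nef by a theorem of Campana and P\u aun \cite{CP}. Theorem \ref{thm:main} therefore applies to every non-uniruled Lagrangian submanifold of a projective symplectic manifold, since its normal bundle is $\Omega_Y$. It also applies to the diagonal in $S\times S$ for a projective K3 surface $S$. The normal bundle $\mathscr T_S\cong\Omega_S$ is not nef, because $c_1=0$ and $c_2=24$.
\end{example}

\section{Subvarieties with positive normal bundle}

When the slopes of the normal bundle are positive, the integrand in Proposition \ref{prop:count} has compact support. This allows us to remove $\tau_Y(D)$ from the estimate.

\begin{proof}[Proof of Theorem \ref{thm:KT}]
Since $B$ is big, $\sN$ is generically nef. Hence $v=\vol_Y(D|_Y)$ is positive by Theorem \ref{thm:main}. Starting from a model as in Definition \ref{def:gn}, choose ample $\epsilon_i$-approximations $H_i$ of $D|_Y$ with $\epsilon_i\to0$. We omit pullbacks from the notation. The numbers $B\cdot H_i^{d-1}$ are bounded by \eqref{eq:mono}, so we may assume that they converge to a limit $\beta$. Put $\mu_i=\mu_{H_i}^{\min}(\sN)$. By Proposition \ref{prop:slope},
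\[
H_i^d\to v,\qquad D\cdot H_i^{d-1}\to v,\qquad\liminf\mu_i\geq\beta .
\]
The rank one case of \eqref{eq:langer} gives $\vol_Y(B)\leq(B\cdot H_i^{d-1})^d/(H_i^d)^{d-1}$. Thus
\begin{equation}\label{eq:beta}
\beta^d\geq\vol_Y(B)\,v^{d-1}>0 .
\end{equation}

For $x,\mu>0$ we have $\binom nr\int_0^\infty rt^{r-1}(x-t\mu)_+^d\,dt=x^n/\mu^r$. So for large $i$, Proposition \ref{prop:count} shows that every big class $D'$ on $X$ satisfies
\begin{equation}\label{eq:positive}
\vol_X(D')\leq\frac{(D'\cdot H_i^{d-1})^n}{\mu_i^r\,(H_i^d)^{d-1}} .
\end{equation}
Taking $D'=D$ and letting $i\to\infty$, we get $\vol_X(D)\,\beta^r\leq v^{r+1}$. Raise this to the power $d$ and use \eqref{eq:beta}. The result is $\vol_X(D)^d\vol_Y(B)^r\leq v^{d+r}$.
\end{proof}

Equality holds when $D$ is very ample, $Y$ is a complete intersection of members of $|D|$, and $B=D|_Y$. The same argument gives a bound that remains useful when $\vol_X(D)$ is small.

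\begin{proposition}\label{prop:ample}
Let $Y$ be l.c.i.\ in $X$, and let $A$ be an ample class on $X$ such that $\sN\langle-A|_Y\rangle$ is generically nef. Let $D$ be big, let $\pi:X'\to X$ be a model, and let $M\leq\pi^*D$ be nef. Then
\[
\vol_Y(D|_Y)\geq\binom nr\frac{r^rd^d}{n^n}\,M^d\cdot(\pi^*A)^r .
\]
\end{proposition}
\begin{proof}
Keep the notation of the previous proof, with $B=A|_Y$. Apply \eqref{eq:positive} to $D'=D+sA$, where $s>0$. In the limit we obtain
\[
\binom nrs^r\,M^d\cdot(\pi^*A)^r\leq(M+s\pi^*A)^n\leq\vol_X(D+sA)\leq\frac{(v+s\beta)^n}{\beta^rv^{d-1}} .
\]
Now take $s=rv/(d\beta)$.
\end{proof}

\section{Comparison with the positive intersection product}

In this section $X$ and $Y$ are smooth and $\sN$ is nef. Fulton and Lazarsfeld proved that $Y\cdot Z\geq0$ for every effective $r$-cycle $Z$ (\cite{FL83}, \cite[Theorem 8.4.1]{Laz}). For big $D$, the class $\langle D^d\rangle$ is the increasing limit of the classes $\pi_*(M^d)$, where $\pi:X'\to X$ is a model and $M\leq\pi^*D$ is nef \cite[\S2]{BFJ}. Therefore
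\[
\langle D^d\rangle\cdot Y=\sup_{\pi,M}\ \pi_*(M^d)\cdot Y .
\]
We prove the parts of Theorem \ref{thm:star} in turn.

\begin{proposition}
Inequality \eqref{eq:star} holds if $d\leq2$.
\end{proposition}
\begin{proof}
Given $\pi$ and $M$, put $D_0=\pi_*M$. Both $D_0$ and $D-D_0$ are pseudoeffective, hence so are their restrictions to $Y$. It thus suffices to show that $\vol(D_0|_Y)\geq\pi_*(M^d)\cdot Y$. For $d=1$ the two sides are equal.

Let $d=2$. By the negativity lemma, $\pi^*D_0=M+F$ with $F$ effective. The projection formula gives $D_0^2=\pi_*(M^2)+\pi_*(M\cdot F)$, and the last term is pseudoeffective. Hence $\pi_*(M^2)\cdot Y\leq(D_0|_Y)^2$. The Zariski decomposition of $D_0|_Y$ shows that this is at most $\vol(D_0|_Y)$.
\end{proof}

In the next case $Y$ need not move, and its formal neighborhood takes the place of a family.

\begin{proposition}
Inequality \eqref{eq:star} holds if $c_1(\sN)\equiv0$.
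\end{proposition}
\begin{proof}
The bundle $\sN$ is numerically flat. So $\sN^\vee$ is nef, and all Chern classes of $\sN$ are numerically trivial \cite[\S1]{DPS94}. The projective bundle relation on $E$ and the blowup formula \cite[Proposition 6.7]{Ful} then give
\begin{equation}\label{eq:flat}
E^{r+1}\equiv0,\qquad\sigma^*[Y]\equiv(-1)^{r-1}E^r .
\end{equation}

Let $\pi$ and $M$ be given. We may assume that $\pi$ factors through $\Bl_YX$, and we write $G$ for the pullback of $E$ to $X'$. After a small perturbation and a rescaling, we may also assume that $D$ and $M$ are Cartier divisors, with $M$ ample and $\pi^*D-M$ effective. Let $\sI$ be the ideal sheaf of $Y$.

\setcounter{step}{0}
\begin{step}
Count sections on the thickenings of $G$.
\end{step}

The divisor $-G|_G$ is nef, because $\sN^\vee$ is nef. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, for $m\gg0$ the sheaves $\sO_G(mM-kG)$ have no higher cohomology for any $k\geq0$. Fix such an $m$. Then the restriction maps between the spaces $W_k=H^0(\sO_{kG}(mM))$ are surjective, and
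\[
\dim W_k=\chi(X',mM)-\chi(X',mM-kG).
\]
By Riemann--Roch and \eqref{eq:flat}, this is a polynomial in $k$ of degree at most $r$, and
\begin{equation}\label{eq:lead}
\lim_{k\to\infty}\frac{r!}{k^r}\dim W_k=\frac{m^d}{d!}\,\pi_*(M^d)\cdot Y+O(m^{d-1}).
\end{equation}

\begin{step}
Compare with the thickenings of $Y$.
\end{step}

Let $\sB=\pi_*\sO_{X'}(mM)\subset\sO_X(mD)$. By the theorem on formal functions,
\[
W:=\varprojlim W_k=\varprojlim H^0(X,\sB/\sI^k\sB),
\]
and $W$ surjects onto each $W_k$. By the Artin--Rees lemma, there is a $c$ such that
\[
\sB\cap\sI^{k+c}\sO_X(mD)\subset\sI^k\sB\quad\text{for all }k.
\]
So an element of $W$ that maps to zero in $H^0(\sO_X(mD)\otimes\sO_X/\sI^{k+c})$ also maps to zero in $W_k$. It follows that
\[
\dim W_k\leq\sum_{j<k+c}h^0\bigl(Y,\Sym^j\sN^\vee\otimes\sO_Y(mD)\bigr).
\]

There is an ample divisor $A$ on $Y$ such that $\Sym^j\sN\otimes\sO_Y(A)$ is globally generated for all $j\geq0$. This follows from Fujita's vanishing theorem on the projectivization of the nef bundle $\sN$, together with Castelnuovo--Mumford regularity. Choosing sections that form a basis at a general point and dualizing, we embed $\Sym^j\sN^\vee$ in a sum of $\rk\Sym^j\sN$ copies of $\sO_Y(A)$. Hence
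\[
\dim W_k\leq\binom{k+c+r-1}{r}\,h^0(Y,mD+A).
\]
Letting $k\to\infty$, we see that \eqref{eq:lead} is at most $h^0(Y,mD+A)$. Letting $m\to\infty$ then gives $\pi_*(M^d)\cdot Y\leq\vol_Y(D|_Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}(2)]
Choose a small ample class $A$ on $X$ such that $\sN\langle-A|_Y\rangle$ is nef. On the pseudoeffective cone of $r$-cycles, the $A$-degree is the restriction of a norm \cite[Corollary 3.16]{FL17}. So there is a $C>0$ such that $\pi_*(M^d)\cdot Y\leq C\,\pi_*(M^d)\cdot A^r$ for all $\pi$ and $M$. Now apply Lemma \ref{lem:gn} and Proposition \ref{prop:ample}.
\end{proof}

For the counterexample we need the following bundles. They go back to Gieseker \cite{Gie}; see also \cite[\S6.3]{Laz}. We include the short construction.

\begin{lemma}\label{lem:gieseker}
For all $u,r\geq2$ there are an integer $a>1$ and an exact sequence of vector bundles on $\PP^2$
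\[
0\to\sO(-a)^{\oplus u}\to\sO(-1)^{\oplus(u+r)}\to\sQ\to0
\]
with $\sQ$ ample.
\end{lemma}
\begin{proof}
Let $l=u+r$, and let $\phi:\sO(-l)^{\oplus u}\to\sO^{\oplus l}$ be general. Its degeneracy locus has expected codimension $r+1>2$, so its cokernel $\sF$ is locally free.

The pairs of ternary forms of degree $l$ with a common factor of degree $j\geq1$ form a cone of dimension at most $\binom{j+2}2-1+2\binom{l-j+2}2$. This is convex in $j$, and checking $j=1$ and $j=l$ shows that the codimension is at least $2l$. Hence, for general $\phi$ and every nonzero linear form $\lambda$ on $\mathbf C^l$, the entries of $\lambda\circ\phi$ have no common factor, and so have finitely many common zeros. These zero sets are the fibers of the morphism from the projectivization of $\sF$ to $\PP^{l-1}$. That morphism is therefore finite, and $\sF$ is ample.

Let $\psi:\PP^2\to\PP^2$ raise the coordinates to the power $t$. For $t\gg0$ the bundle $\sQ=(\psi^*\sF)(-1)$ is ample, and we take $a=lt+1$.
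\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}(3)]
Apply Lemma \ref{lem:gieseker} with $u=d-2$, and put $n=d+r$. Let $p:X\to\PP^2$ be the bundle of lines in $\sO(-1)^{\oplus(n-2)}\oplus\sO$. Let $Y\subset X$ be the bundle of lines in the subbundle $\sO(-a)^{\oplus(d-2)}\oplus\sO$. Then $X$ is a smooth toric variety of dimension $n$, and $Y$ is smooth of dimension $d$. Write $\zeta=c_1(\sO_X(1))$, and let $h$ be the pullback of the class of a line.

The class $\zeta$ is nef, and $\zeta+\epsilon h$ is ample for all $\epsilon>0$. Since $\sQ$ is ample on $\PP^2$, it follows that $p^*\sQ\otimes\sO_X(1)$ is ample. The subvariety $Y$ is the zero scheme of a section of this bundle. So $Y$ has ample normal bundle, and it is an ample subvariety by \cite[Proposition 4.5]{Ott12}.

The projection $\sO_X(-1)\to p^*\sO(-1)^{\oplus(n-2)}$ gives sections of $\zeta-h$. Their common zero scheme is the surface $S\cong\PP^2$ defined by the summand $\sO$. The divisor
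\[
D=2\zeta-h=\tfrac12(\zeta+h)+\tfrac32(\zeta-h)
\]
is big. Let $\pi:X'\to X$ be the blowup of $S$, with exceptional divisor $F$. Then
\[
M=\pi^*D-F=\pi^*\zeta+\bigl(\pi^*(\zeta-h)-F\bigr)
\]
is nef. The class $D^d-\pi_*(M^d)$ is represented by an $r$-cycle supported on $S$. It vanishes because $r\geq3$. Therefore
\[
\langle D^d\rangle\cdot Y\geq(D|_Y)^d .
\]

On the other hand, for $m\geq0$ the cohomology of $\sO_Y(mD)$ is that of the bundle
\[
\bigoplus_{j=0}^{2m}\sO_{\PP^2}(aj-m)^{\oplus\binom{j+d-3}{d-3}} .
\]
Only $H^0$ and $H^2$ can be nonzero, and
\[
h^2(Y,mD)=\sum_{0\leq j<m/a}\binom{j+d-3}{d-3}\binom{m-aj-1}{2}=\frac{m^d}{d!\,a^{d-2}}+O(m^{d-1}).
\]
Since $\chi=h^0+h^2$, asymptotic Riemann--Roch gives
\[
\vol_Y(D|_Y)=(D|_Y)^d-a^{2-d}<\langle D^d\rangle\cdot Y .\qedhere
\]
\end{proof}

Theorem \ref{thm:star} shows that \eqref{eq:star} holds up to a constant at the two extremes, where $\sN$ is numerically flat or ample. The two proofs are quite different, and we have not been able to combine them.

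\begin{question}
Let $Y\subset X$ be smooth projective varieties with nef normal bundle. Is there a $c>0$ such that $\vol_Y(D|_Y)\geq c\,\langle D^d\rangle\cdot Y$ for all big $D$? Can one take $c=1$ when $d=3$ or $r=2$?
\end{question}

\begin{thebibliography}{DPS96}

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009), 279--308.

\bibitem[CP]{CP} F. Campana and M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994), 295--345.

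\bibitem[DPS96]{DPS96} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Holomorphic line bundles with partially vanishing cohomology}, Israel Math. Conf. Proc. 9 (1996), 165--198.

\bibitem[FL17]{FL17} M. Fulger and B. Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. 4 (2017), 1--28.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FL82]{FL82} W. Fulton and R. Lazarsfeld, \emph{Positivity and excess intersection}, in: Enumerative geometry and classical algebraic geometry, Progr. Math. 24, Birkh\"auser, 1982, 97--105.

\bibitem[FL83]{FL83} W. Fulton and R. Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. 118 (1983), 35--60.

\bibitem[Gie]{Gie} D. Gieseker, \emph{$p$-ample bundles and their Chern classes}, Nagoya Math. J. 43 (1971), 91--116.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

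\bibitem[Lan]{Lan} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004), 571--586.

\bibitem[Lau16]{Lau16} C.-C. Lau, \emph{On nef subvarieties}, arXiv:1609.07797.

\bibitem[Lau18]{Lau18} C.-C. Lau, \emph{Numerical dimension and locally ample curves}, Doc. Math. 23 (2018), 677--696.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[Ott12]{Ott12} J. C. Ottem, \emph{Ample subvarieties and $q$-ample divisors}, Adv. Math. 229 (2012), 2868--2887.

\bibitem[Ott16]{Ott16} J. C. Ottem, \emph{On subvarieties with ample normal bundle}, J. Eur. Math. Soc. 18 (2016), 2459--2468.

\bibitem[Pet]{Pet} T. Peternell, \emph{Kodaira dimension of subvarieties II}, arXiv:math/0504266.

\bibitem[PSS]{PSS} T. Peternell, M. Schneider and A. J. Sommese, \emph{Kodaira dimension of subvarieties}, Internat. J. Math. 10 (1999), 1065--1079.

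\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tot]{Tot} B. Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. 15 (2013), 731--754.

\end{thebibliography}

\end{document}
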